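\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{conjecture}{Conjecture}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\gap}{gap}

\title{A short proof that double kites minimize\\ the adjacency spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spectral gap of a connected graph is the difference between its two largest
adjacency eigenvalues. A double kite consists of two cliques of the same order
joined by a path. Stani\'c conjectured that a double kite has the smallest
spectral gap among the connected graphs of a given order $n$, and Liu, Tait and
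Wang recently proved that every minimizer is a double kite when $n$ is large. We
give a short, self-contained proof of their theorem, based on one inequality for
two entries of a vector. The proof also determines the minimum gap up to a
factor $1+o(1)$.
\par\vspace{2mm}
\noindent{\bfseries Keywords:} spectral gap; double kite; Schur complement; extremal graph
\par\vspace{2mm}
\noindent{\bfseries AMS Classification:} 05C35; 05C50; 15A18
\end{abstract}

\section{Introduction}

Let $G$ be a connected simple graph of order $n\geq 2$, and let
$\lambda_1(G)>\lambda_2(G)\geq\cdots\geq\lambda_n(G)$ be the eigenvalues of its
adjacency matrix $A(G)$. We study how small the \emph{spectral gap}
$\gap(G)=\lambda_1(G)-\lambda_2(G)$ can be.

For regular graphs the gap coincides with Fiedler's algebraic connectivity
\cite{Fiedler}, and its minimum is polynomially small in $n$. The cubic
minimizers were described by Guiduli \cite{Guiduli} and by Brand, Guiduli and
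Imrich \cite{BGI}; see Abdi and Ghorbani \cite{AG} for recent work on the
Aldous--Fill conjecture, which concerns all degrees. For the normalized Laplacian
of an arbitrary connected graph, Aksoy, Chung, Tait and Tobin \cite{ACTT} showed
that the smallest gap is $(54+o(1))/n^3$. The adjacency gap of an irregular graph
can be far smaller.

Given $r\geq2$ and $s\geq0$, take two disjoint copies of $K_r$, choose an
\emph{attachment vertex} in each, and connect these two vertices by a path with
$s$ new internal vertices. The resulting graph, of order $2r+s$, is the
\emph{double kite} $DK(r,s)$. Stani\'c verified the following statement for
$n\leq10$.

\begin{conjecture}[\cite{Stanic}]
For each order $n$, some double kite minimizes the spectral gap over the
connected graphs of that order.
\end{conjecture}

Liu, Tait and Wang \cite{LTW} proved the conjecture for large $n$. The analogous
conjecture for trees \cite{JKS} was proved for $n\geq200$ by Cai, Chen and Zhang
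\cite{CCZ}, who also mention an announcement of related progress by Hou. The aim
of this paper is a short proof of the theorem of Liu, Tait and Wang.

\begin{theorem}\label{thm:main}
If $n$ is sufficiently large, then every connected $n$-vertex graph with minimum
spectral gap is a double kite. Its cliques have order $(1+o(1))\,n/(2\log n)$, and
its spectral gap is
\[
(2+o(1))\min_{t>0}\,t^{-(n-2t-1)}=\exp\{-n\log n+n\log\log n+O(n)\}.
\]
\end{theorem}

The structure of the minimizers, the order of the cliques and the upper bound
$\exp\{-n\log n+n\log\log n+O(n)\}$ are due to \cite{LTW}. The asymptotic formula
with the constant $2$ is a by-product of our argument. As in \cite{LTW}, no
explicit threshold for $n$ is given.

The proof in \cite{LTW} cuts a minimizer along the nodal domains of a second
eigenvector, extracts two dense blocks and a connecting subgraph, and then
improves each piece by a replacement argument with resolvent estimates. We never
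modify the minimizer, and we compare it only with two double kites. Here is an
outline, with $G$ a minimizer and $\lambda=\lambda_1(G)$.

1. If a path with $s$ internal vertices joins $a$ to $b$, then
$-4z_az_b\leq\lambda^s\,\bm z^\top(\lambda I-A(G))\bm z$ for every vector $\bm z$
(Lemma~\ref{lem:key}). The same computation bounds the gap of a double kite from
above (Lemma~\ref{lem:DK}).

2. We take a combination $\bm z$ of the first two eigenvectors whose extreme
entries are $1$ and $-1$, and a shortest path from $\{v:z_v\geq n^{-1/2}\}$ to
$\{v:z_v\leq-n^{-1/2}\}$. Each side has at least about $\lambda+1$ vertices
outside the interior of this path, and each further vertex raises our lower bound
on the gap by a factor of about $\lambda$. Hence $G$ consists of two sets of the
same size $m=\lambda+1+o(1)$ joined by a path (Proposition~\ref{prop:rough}).

3. A missing edge in either set pushes $\lambda$ so far below $m-1$ that
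$DK(m,n-2m)$ has a smaller gap than $G$ (Section~\ref{sec:completion}).

Several ingredients come from earlier work. The Schur complement of
$\lambda I-A(G)$ on two vertices is used to bound spectral gaps in
\cite[Section~2]{CCZ}, and Lemma~\ref{lem:DK} applies the antisymmetric test
vector of that paper to double kites. Following an eigenvector along a shortest
path and counting the neighbors of a largest entry goes back to work on the
principal ratio \cite{CG,TT}. From \cite{LTW} we take the concave function that
locates $\lambda$, the idea of summing the deficits of the entries in a block, and
the observation that a long path amplifies the effect of one missing edge. Gap
bounds that decay exponentially with distance are also classical for
Schr\"odinger operators \cite{KS}. The simplification comes from the form of the
inequality in Step~1 and from the choice of vector and path in Step~2. No result
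of these papers is assumed below.

\section{Preliminaries}

\subsection{Definitions and notation}

We write $u\sim v$ for adjacency, $N[v]$ for the closed neighborhood of $v$, and
$\|\cdot\|$ for the Euclidean norm. The submatrix of $A$ with rows in $X$ and
columns in $Y$ is $A_{XY}$. Logarithms are natural, and asymptotic notation refers
to $n\to\infty$. We use the Perron--Frobenius theorem and the Rayleigh principle
freely.

Let $p_s$ be the characteristic polynomial of the $s$-vertex path $P_s$, with
$p_0=1$. Its zeros $\xi_1,\ldots,\xi_s$ lie in $(-2,2)$ and are symmetric about
$0$. So for positive $t$ larger than all the zeros,
\begin{equation}\label{eq:ps}
\frac{p_s(t)}{t^s}=\prod_{j=1}^s\Big(1-\frac{\xi_j^2}{t^2}\Big)^{1/2}.
\end{equation}
In this range $p_s(t)/t^s$ is positive, nondecreasing and at most $1$. For
$t\geq2$ it is at least $(1-4/t^2)^{s/2}$.

\subsection{A two-vertex inequality}\label{sec:schur}

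Let $G$ be connected, and put $A=A(G)$, $\lambda=\lambda_1(G)$ and
$M=\lambda I-A$. The matrix $M$ is positive semidefinite. Fix distinct vertices
$a,b$ and let $W=V(G)\setminus\{a,b\}$. The spectral radius of $A_{WW}$ is less
than $\lambda$, so $M_{WW}$ is positive definite and
$M_{WW}^{-1}=\sum_{k\geq0}\lambda^{-k-1}A_{WW}^k$.

Among the vectors with $z_a=\alpha$ and $z_b=\beta$, the form $\bm z^\top M\bm z$
therefore has a unique minimizer, characterized by $(M\bm z)_v=0$ for all
$v\in W$. The minimum value is given by the Schur complement of $M_{WW}$:
\[
Q(\alpha,\beta)=c_a\alpha^2+c_b\beta^2-2\tau\alpha\beta,
\qquad \tau=A_{ab}+A_{aW}M_{WW}^{-1}A_{Wb},
\]
where the values of $c_a$ and $c_b$ will not matter. Thus
\begin{equation}\label{eq:flip}
Q(\alpha,\beta)=Q(\alpha,-\beta)-4\tau\alpha\beta
\qquad\text{and}\qquad Q\geq0.
\end{equation}

By the series for $M_{WW}^{-1}$, the number $\tau$ is the sum of $\lambda^{-k}$
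over all walks $av_1\cdots v_kb$ with $k\geq0$ and $v_1,\ldots,v_k\in W$. Given an
$a$--$b$ path with $s$ internal vertices, \emph{the walks that use only edges of
this path contribute exactly $1/p_s(\lambda)$ to $\tau$.} This is clear for $s=0$.
For $s\geq1$ we have $\lambda>\lambda_1(P_s)$, and the contribution is the $(1,s)$
entry of $(\lambda I-A(P_s))^{-1}$. That entry is $1/p_s(\lambda)$ by Cramer's
rule, since the corresponding cofactor is $1$.

\begin{lemma}\label{lem:key}
If $a$ and $b$ are joined by a path with $s$ internal vertices, then every real
vector $\bm z$ satisfies
\[
-4z_az_b\leq p_s(\lambda)\,\bm z^\top M\bm z\leq\lambda^s\,\bm z^\top M\bm z.
\]
\end{lemma}

\begin{proof}
The second inequality follows from \eqref{eq:ps}, and the first is trivial unless
$z_az_b<0$. In that case \eqref{eq:flip} and $\tau\geq1/p_s(\lambda)$ give
$\bm z^\top M\bm z\geq Q(z_a,z_b)\geq-4\tau z_az_b\geq-4z_az_b/p_s(\lambda)$.
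\end{proof}

\section{The gap of double-kite graphs}

\begin{lemma}\label{lem:DK}
For $r\geq3$ and $s\geq0$, we have
$\displaystyle\gap(DK(r,s))\leq\frac{2}{(r-2)\,p_s(r-1)}$.
\end{lemma}

\begin{proof}
Apply Section~\ref{sec:schur} to $DK(r,s)$, with $a,b$ the attachment vertices.
Here $\lambda>r-1$. The Perron vector $\bm x$ is fixed by the reflection that
swaps the cliques, so we may assume $x_a=x_b=1$, and then $Q(1,1)=0$. Every walk
counted by $\tau$ stays on the joining path, so \eqref{eq:flip} gives
$Q(1,-1)=4/p_s(\lambda)$. Let $\bm z$ attain $Q(1,-1)$. By uniqueness the
reflection sends $\bm z$ to $-\bm z$. Hence $\bm z\perp\bm x$, and
\[
\gap(DK(r,s))\leq\frac{\bm z^\top M\bm z}{\|\bm z\|^2}
=\frac{4}{p_s(\lambda)\|\bm z\|^2}\leq\frac{4}{p_s(r-1)\|\bm z\|^2}.
\]

On the other $r-1$ vertices of the clique containing $a$, the vectors $\bm z$ and
$\bm x$ solve the same nonsingular linear system, and both equal
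$c=1/(\lambda-r+2)$. A largest entry of $\bm x$ sits at a vertex of degree at
least $\lambda$, hence at $a$ or $b$. The eigenvalue equation at $a$ now gives
$r-1<\lambda\leq(r-1)c+1$, so $c>1-1/(r-1)$. Therefore
$\|\bm z\|^2\geq2+2(r-1)c^2\geq2(r-2)$.
\end{proof}

Let $\gamma$ be the minimum spectral gap of a connected $n$-vertex graph, and set
\[
F(t)=(n-2t-1)\log t,\qquad F^*=\max_{t>0}F(t).
\]

\begin{lemma}\label{lem:F}
The following hold.
\begin{enumerate}
\item[$(1)$] If $t=t(n)$ satisfies $F(t)\geq F^*-o(n)$, then $t\sim n/(2\log n)$.
Moreover, $F^*=n\log n-n\log\log n+O(n)$.
\item[$(2)$] $\gamma\leq(2+o(1))e^{-F^*}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $F$ is concave, since $F''(t)=-(n-1)/t^2-2/t$. Put
$t_0=n/(2\log n)$. Uniformly for $c\in[1/2,2]$,
\[
F(ct_0)=n\log t_0+n(\log c-c)+o(n),
\]
and $\log c-c$ has a strict maximum at $c=1$. So for fixed $\eta\in(0,1/2)$, the
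bound $F(t)\leq F(t_0)-\Omega(n)$ holds at $t=(1\pm\eta)t_0$. By concavity it
holds whenever $|t-t_0|\geq\eta t_0$. Both assertions follow.

(2) Let $k$ be an integer nearest to the maximizer of $F$. Then $k\sim t_0$, so
$F''=o(1)$ on $[k-1,k+1]$ and $F(k)=F^*-o(1)$. As $n/k^2\to0$,
equation \eqref{eq:ps} gives $p_{n-2k-2}(k)\sim k^{n-2k-2}$. Applying
Lemma~\ref{lem:DK} to $DK(k+1,n-2k-2)$, we get
$\gamma\leq(2+o(1))k^{-(n-2k-1)}=(2+o(1))e^{-F^*}$.
\end{proof}

\section{The structure of extremal graphs}

From now on $n$ is large and $G$ is any connected $n$-vertex graph with
$\gap(G)=\gamma$. We keep the notation $\lambda=\lambda_1(G)$ and
$M=\lambda I-A(G)$.

\subsection{A balanced vector and a shortest path}

\begin{lemma}\label{lem:z}
There is a vector $\bm z$ with $\max_vz_v=1$ and $\min_vz_v=-1$ such that
$\bm z^\top M\bm z\leq\gamma\|\bm z\|^2$ and
\begin{equation}\label{eq:eigen}
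\Big|\lambda z_v-\sum_{u\sim v}z_u\Big|\leq n^{-2}\qquad\text{for all }v\in V(G).
\end{equation}
\end{lemma}

\begin{proof}
Let $\bm x$ be a positive eigenvector for $\lambda$, and let $\bm y$ be an
eigenvector for $\lambda_2(G)$. The sum of the largest and the smallest entry of
$\bm y+t\bm x$ is continuous in $t$ and tends to $\pm\infty$ as $t\to\pm\infty$.
Choose $t$ so that it vanishes, and rescale the nonzero vector $\bm y+t\bm x$ to
obtain $\bm z$. Since $M\bm x=0$, $M\bm y=\gamma\bm y$ and $\bm x\perp\bm y$, we
have $\|M\bm z\|\leq\gamma\|\bm z\|$. This gives both inequalities, because
$\gamma\|\bm z\|\leq\gamma\sqrt n\leq n^{-2}$ by Lemma~\ref{lem:F}.
\end{proof}

Fix such a vector, and define
\[
\theta=n^{-1/2},\qquad H_+=\{v:z_v\geq\theta\},\qquad H_-=\{v:z_v\leq-\theta\}.
\]
Let $u_0u_1\cdots u_{s+1}$ be a shortest path from $H_+$ to $H_-$, and let
$U=\{u_1,\ldots,u_s\}$. This path is induced, and $|z_v|<\theta$ on $U$. Among the
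vertices of $U$, only $u_1$ can have a neighbor in $H_+$, and only $u_s$ can have
a neighbor in $H_-$. Also
\begin{equation}\label{eq:norm}
\|\bm z\|^2\leq n-s+s\theta^2\leq n-s+1.
\end{equation}
Put $\alpha=z_{u_0}$ and $\beta=-z_{u_{s+1}}$, so that $\alpha,\beta\in[\theta,1]$.
Lemmas~\ref{lem:key} and~\ref{lem:z} give
\begin{equation}\label{eq:main}
4\alpha\beta\leq\gamma\|\bm z\|^2p_s(\lambda)\leq\gamma\|\bm z\|^2\lambda^s.
\end{equation}
Since $\alpha\beta\geq1/n$ and $\|\bm z\|^2\leq n$, Lemma~\ref{lem:F}\,(2) yields
\begin{equation}\label{eq:crude}
s\log\lambda\geq F^*-O(\log n).
\end{equation}
As $\lambda<n$ and $F^*\sim n\log n$, it follows that $s\sim n$. In particular,
$s\geq2$.

\subsection{The approximate value of $\lambda_1(G)$}

Split the vertices outside $U$ into $B_+=\{v\notin U:z_v\geq0\}$ and
$B_-=\{v\notin U:z_v<0\}$, and let
\[
D_\pm=\sum_{v\in B_\pm}(1-|z_v|),\qquad
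\varepsilon_\pm=|B_\pm|-1-\lambda,\qquad
\kappa=\varepsilon_++\varepsilon_-.
\]
Then $n-s=2\lambda+2+\kappa$, and hence
\begin{equation}\label{eq:Flambda}
F(\lambda)=(s+1+\kappa)\log\lambda.
\end{equation}

\begin{lemma}\label{lem:count}
We have $D_+\leq\varepsilon_++|z_{u_1}|+n^{-2}$ and
$D_-\leq\varepsilon_-+|z_{u_s}|+n^{-2}$. In particular,
$0\leq D_\pm\leq\varepsilon_\pm+2\theta$ and $\kappa\geq-4\theta$.
\end{lemma}

\begin{proof}
Choose $w$ with $z_w=1$. As $w\in H_+$, every vertex of $N[w]$ with a positive
entry lies in $B_+\cup\{u_1\}$. By \eqref{eq:eigen},
\[
\lambda+1-n^{-2}\leq\sum_{v\in N[w]}z_v\leq|B_+|-D_++|z_{u_1}|.
\]
This is the first inequality. The second follows in the same way from a vertex
with entry $-1$.
\end{proof}

\begin{lemma}\label{lem:lambda}
We have $\lambda\sim n/(2\log n)$ and $\kappa=O(1)$.
\end{lemma}

\begin{proof}
Since $\kappa\geq-1$, relations \eqref{eq:Flambda} and \eqref{eq:crude} give
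$F^*\geq F(\lambda)\geq s\log\lambda\geq F^*-O(\log n)$. So
$\lambda\sim n/(2\log n)$ by Lemma~\ref{lem:F}\,(1). The same chain shows that
$(1+\kappa)\log\lambda=F(\lambda)-s\log\lambda=O(\log n)$, whence $\kappa=O(1)$.
\end{proof}

\subsection{Rough structure}

We now use \eqref{eq:main} again, this time keeping track of the constants.

\begin{lemma}\label{lem:tight}
The quantities $D_\pm$ and $\varepsilon_\pm$ are $o(1)$. Moreover,
$\gamma\|\bm z\|^2\lambda^s=4+o(1)$ and $\gamma=(2+o(1))e^{-F^*}$.
\end{lemma}

\begin{proof}
By \eqref{eq:norm} and Lemma~\ref{lem:lambda}, $\|\bm z\|^2\leq(2+o(1))\lambda$.
Combining this with \eqref{eq:main}, \eqref{eq:Flambda} and
Lemma~\ref{lem:F}\,(2), we obtain
\begin{equation}\label{eq:chain}
4\alpha\beta\leq\gamma\|\bm z\|^2\lambda^s
\leq(2+o(1))\,\gamma e^{F(\lambda)}\lambda^{-\kappa}
\leq(4+o(1))\lambda^{-\kappa}.
\end{equation}
On the other hand, the logarithm is concave on $[\theta,1]$ and
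$\log\lambda\sim\log n$, so
\[
\log\alpha\geq\frac{1-\alpha}{1-\theta}\log\theta
\geq-\tfrac23(1-\alpha)\log\lambda\geq-\tfrac23D_+\log\lambda.
\]
Likewise $\log\beta\geq-\frac23D_-\log\lambda$. Since
$D_++D_-\leq\kappa+4\theta$ and $\lambda^\theta\to1$, we get
$\alpha\beta\geq(1-o(1))\lambda^{-2\kappa/3}$. Comparison with \eqref{eq:chain}
gives $\lambda^{\kappa/3}\leq1+o(1)$. As $\kappa\geq-4\theta$, it follows that
$\lambda^\kappa\to1$, and in particular $\kappa\to0$. By Lemma~\ref{lem:count},
$D_\pm$ and $\varepsilon_\pm$ tend to $0$ as well.

Hence $\alpha,\beta\to1$, and every term of \eqref{eq:chain} tends to $4$. Thus
$\gamma=(2+o(1))e^{-F(\lambda)}\geq(2-o(1))e^{-F^*}$, which matches
Lemma~\ref{lem:F}\,(2).
\end{proof}

\begin{proposition}\label{prop:rough}
The sets $B_+$ and $B_-$ have the same size $m=\lambda+1+o(1)$. The only edge
leaving $B_+$ is $u_0u_1$, and the only edge leaving $B_-$ is $u_su_{s+1}$.
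Furthermore, $|z_{u_1}|$ and $|z_{u_s}|$ are both $(1+o(1))/m$.
\end{proposition}

\begin{proof}
The integers $|B_+|$ and $|B_-|$ differ by $\varepsilon_+-\varepsilon_-=o(1)$, so
they are equal. Every $v\in B_\pm$ has $|z_v|\geq1-D_\pm\geq\theta$, and hence
$B_\pm=H_\pm$. Since $s\geq2$, every edge leaving $B_+$ ends at $u_1$, and the
only neighbor of $u_1$ outside $B_+$ is $u_2$.

Let $d\geq1$ be the number of neighbors of $u_1$ in $B_+$. By \eqref{eq:eigen},
\[
\lambda z_{u_1}\geq d-D_+-2\theta=d-o(1).
\]
Lemma~\ref{lem:key} for the path $u_1\cdots u_{s+1}$ gives
$4\beta z_{u_1}\leq\gamma\|\bm z\|^2\lambda^{s-1}$, so
$\lambda z_{u_1}\leq1+o(1)$ by Lemma~\ref{lem:tight}. Therefore $d=1$ and
$z_{u_1}=(1+o(1))/m$. The argument for $B_-$ and $u_s$ is the same, with $-\bm z$
in place of $\bm z$.
\end{proof}

\section{Completion of the proof}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
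Lemmas~\ref{lem:F} and~\ref{lem:tight} give the value of the gap, and
$m\sim n/(2\log n)$ by Lemma~\ref{lem:lambda}. In view of
Proposition~\ref{prop:rough}, it remains to show that $B_+$ and $B_-$ are cliques,
for then $G=DK(m,s)$. Put $\varepsilon=m-1-\lambda=o(1)$. By
Lemma~\ref{lem:count} and Proposition~\ref{prop:rough},
\begin{equation}\label{eq:D}
D_\pm\leq\varepsilon+\frac{1+o(1)}{m}.
\end{equation}

Suppose that one of the two sets, say $B_+$, contains two nonadjacent vertices. If
$v$ is either of them, then $v$ has at most $m-2$ neighbors in $B_+$, and its only
possible other neighbor is $u_1$. So \eqref{eq:eigen} gives
$\lambda z_v\leq m-2+2\theta=\lambda-1+o(1)$, that is, $1-z_v\geq(1-o(1))/m$.
Adding over the two vertices, we get $D_+\geq(2-o(1))/m$. By \eqref{eq:D},
\[
\varepsilon\geq\frac{1-o(1)}{m},\qquad\text{and hence}\qquad D_\pm\leq3\varepsilon.
\]
In particular, $\lambda<m-1$ and $\alpha,\beta\geq1-3\varepsilon$.

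The double kite $DK(m,s)$ has $n$ vertices, so Lemma~\ref{lem:DK} gives
$\gamma\leq2/((m-2)p_s(m-1))$. Insert this and the bound $\|\bm z\|^2\leq2m+1$
from \eqref{eq:norm} into the first inequality of \eqref{eq:main}. Since
$p_s(t)/t^s$ is nondecreasing,
\[
(1-3\varepsilon)^2\leq\alpha\beta
\leq\frac{2m+1}{2m-4}\cdot\frac{p_s(\lambda)}{p_s(m-1)}
\leq\frac{2m+1}{2m-4}\Big(1-\frac{\varepsilon}{m-1}\Big)^s.
\]
Taking logarithms and using $1/m=O(\varepsilon)$, we find
\[
\frac{s\varepsilon}{m}\leq\frac{5}{2m-4}-2\log(1-3\varepsilon)=O(\varepsilon).
\]
Thus $s/m=O(1)$, whereas $s/m\sim2\log n$. This contradiction shows that $B_+$ and
$B_-$ are cliques, and so $G=DK(m,s)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG}
M. Abdi and E. Ghorbani, Graphs with minimum algebraic connectivity I: Proofs of
Aldous--Fill and Guiduli--Mohar conjectures, arXiv:2609.26699 (2026).

\bibitem{ACTT}
S. G. Aksoy, F. Chung, M. Tait and J. Tobin, The maximum relaxation time of a
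random walk, \emph{Adv. in Appl. Math.} 101 (2018), 1--14.

\bibitem{BGI}
C. Brand, B. Guiduli and W. Imrich, Characterization of trivalent graphs with
minimal eigenvalue gap, \emph{Croat. Chem. Acta} 80 (2007), 193--201.

\bibitem{CCZ}
D. Cai, Z. Chen and X.-D. Zhang, A finite threshold for the double-comet
conjecture, arXiv:2610.02913 (2026).

\bibitem{CG}
S. M. Cioab\u{a} and D. A. Gregory, Principal eigenvectors of irregular graphs,
\emph{Electron. J. Linear Algebra} 16 (2007), 366--379.

\bibitem{Fiedler}
M. Fiedler, Algebraic connectivity of graphs, \emph{Czechoslovak Math. J.} 23
(1973), 298--305.

\bibitem{Guiduli}
B. Guiduli, The structure of trivalent graphs with minimal eigenvalue gap,
\emph{J. Algebraic Combin.} 6 (1997), 321--329.

\bibitem{JKS}
I. Jovovi\'c, T. Koledin and Z. Stani\'c, Trees with small spectral gap,
\emph{Ars Math. Contemp.} 14 (2018), 197--207.

\bibitem{KS}
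W. Kirsch and B. Simon, Universal lower bounds on eigenvalue splittings for one
dimensional Schr\"odinger operators, \emph{Comm. Math. Phys.} 97 (1985), 453--460.

\bibitem{LTW}
L. Liu, M. Tait and Y. Wang, Connected graphs with minimum adjacency spectral gap,
arXiv:2609.37774 (2026).

\bibitem{Stanic}
Z. Stani\'c, Graphs with small spectral gap, \emph{Electron. J. Linear Algebra} 26
(2013), 417--432.

\bibitem{TT}
M. Tait and J. Tobin, Characterizing graphs of maximum principal ratio,
\emph{Electron. J. Linear Algebra} 34 (2018), 61--70.

\end{thebibliography}

\end{document}
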